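\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{clm}[pro]{Claim}
\newtheorem{prob}[pro]{Problem}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{quest}[pro]{Question}
\newtheorem*{proA}{Proposition \ref{p:formula}}
\newtheorem*{proB}{Proposition \ref{p:triangulation}}

\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}

\newcommand{\NP}{\textsc{NP}}
\newcommand{\HG}{\textsc{Heegaard Genus} $\leq g$}
\newcommand{\VC}{\textsc{Vertex Cover}}
\newcommand{\FF}{\mathbb F_2}
\DeclareMathOperator{\rk}{rank}

\title{Vertex Covers and the Hardness of Heegaard Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bachman, Derby-Talbot and Sedgwick that \HG\ is \NP-hard. From a connected graph we build a closed, orientable graph manifold, using linearly many tetrahedra, whose Heegaard genus is the vertex cover number of the graph plus an explicit term. The lower bound on the genus comes from counting generators of the fundamental group.
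\end{abstract}

\maketitle

\section{Introduction}

A number of natural problems about 3-manifolds are now known to be \NP-hard. Among them are bounding the genus of a knot in a 3-manifold \cite{AHT}, deciding embeddability in $\mathbb R^3$ \cite{dMRST}, and moving between triangulations \cite{TT}; see \cite{Lackenby} for a survey. This paper concerns the \emph{Heegaard genus} $g(M)$ of a closed, orientable 3-manifold $M$, the least genus of a surface that cuts $M$ into two handlebodies.

\begin{prob}
\HG: The input is a triangulation of a 3-manifold $M$ and an integer $g$. Decide whether $g(M)\leq g$.
\end{prob}

Algorithms for this problem are due to Johannson \cite{Johannson} and Li \cite{Li}. We give a new proof of the following theorem of Bachman, Derby-Talbot and Sedgwick \cite{BDS}.

\begin{thm}
\label{t:main}
The problem \HG\ is \NP-hard, already for closed, orientable 3-manifolds.
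\end{thm}

The proof in \cite{BDS}, the only earlier one that we know of, translates a Boolean formula into a union of blocks glued along tori. It then has to control every low genus Heegaard surface of the result. This takes thin position, topologically minimal surfaces and a theorem on high distance gluings. The blocks themselves depend on the existence of tunnel number one knots that are not $(1,1)$-knots, and on results about Heegaard surfaces under Dehn filling.

We keep the idea of gluing blocks along tori, but we never examine an unknown Heegaard surface. All we use about such a surface is that its genus is at least $\rk\pi_1(M)$, the least number of generators of the fundamental group. The reduction starts from a problem on graphs. A \emph{vertex cover} of a finite simple graph $G=(V,E)$ is a set of vertices that meets every edge, and $\tau(G)$ denotes the least size of a vertex cover.

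\begin{prob}
\VC: The input is a graph $G$ and an integer $k$. Decide whether $\tau(G)\leq k$.
\end{prob}

This problem is \NP-complete \cite{Karp}. We assume throughout that $G$ is connected and has an edge. Nothing is lost: adding two new vertices, and joining one of them to every other vertex, achieves this and raises $\tau$ by exactly one. The reduction has two parts.

\begin{proA}
For each such graph $G=(V,E)$ there is a closed, orientable, irreducible graph manifold $M_G$ with
\[ g(M_G)=\rk\pi_1(M_G)=3|E|-|V|+1+\tau(G). \]
\end{proA}

\begin{proB}
A triangulation of $M_G$ with $O(|E|)$ tetrahedra can be computed from $G$ in $O(|E|)$ steps.
\end{proB}

Theorem \ref{t:main} follows by sending $(G,k)$ to $(M_G,\,3|E|-|V|+1+k)$. The textbook reductions from \textsc{CNF-SAT} through \textsc{3-SAT} to \VC\ increase size only linearly \cite[Section 3.1]{GJ}. So a formula is encoded with linearly many tetrahedra, where \cite{BDS} uses quadratically many. The same reduction also gives the following.

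\begin{cor}
Deciding whether $g(M)\leq g$, and deciding whether $\rk\pi_1(M)\leq g$, are both \NP-hard for triangulated closed, orientable, irreducible graph manifolds $M$.
\end{cor}

To build $M_G$ we triple the edges of $G$, place the exterior of a union of Hopf fibers at each vertex, and glue so that fibers are exchanged with meridians. Each block can be cut in half in two ways, along annuli made of fibers or along a bridge sphere. Using annuli on a vertex cover and bridge spheres elsewhere gives a Heegaard surface of the stated genus. For the lower bound we replace the group of each block by its mod 2 homology. A classical folding lemma and an exchange argument in linear algebra then produce a vertex cover.

The model for the lower bound is Levitt's computation of the rank of a generalized Baumslag--Solitar group \cite{Levitt}. Using folds, he shows that this rank is the first Betti number of the defining graph plus the least size of a set of vertices meeting certain subgraphs. The folding lemma we need follows from \cite[Theorem 7]{Weidmann}, and we include a proof by Stallings' method \cite{Stallings}. The manifolds $M_G$ are plumbings in the sense of \cite{Neumann}. Heegaard splittings of graph manifolds are described in \cite{Schultens} and constructed from plumbing graphs in \cite{AIM}, though we use neither result. Other complexity reductions that turn graphs into 3-manifolds appear in \cite{HS, Galindo}.

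Section \ref{s:background} fixes definitions and states the folding lemma. Sections \ref{s:constructing} and \ref{s:triangulating} prove Propositions \ref{p:formula} and \ref{p:triangulation}. Section \ref{s:questions} raises two questions, and the appendix, Section \ref{s:appendix}, proves the folding lemma.

\section{Heegaard splittings and graphs of groups}
\label{s:background}

\begin{dfn}
A \emph{handlebody of genus $g$} is an orientable 3-manifold made from a ball and $g$ one-handles. A \emph{Heegaard splitting of genus $g$} of a closed, connected, orientable 3-manifold $M$ expresses $M$ as the union of two such handlebodies that meet exactly in their common boundary.
\end{dfn}

One obtains $M$ from either handlebody by attaching 2-handles and a 3-handle. Hence
\begin{equation}
\label{e:rank}
\rk\pi_1(M)\leq g(M).
\end{equation}

\begin{dfn}
\label{d:gog}
Let $\Gamma$ be a finite connected graph, possibly with parallel edges. A \emph{graph of groups} over $\Gamma$ consists of a group $A_v$ for each vertex $v$ and, for each edge $e$ with ends $v$ and $w$, a group $A_e$ with injective homomorphisms to $A_v$ and $A_w$. Its \emph{fundamental group} is generated by the groups $A_v$ and one letter $t_e$ for each edge. The added relations say that $t_e$ conjugates the image in $A_v$ of each element of $A_e$ to its image in $A_w$, and that $t_e=1$ for the edges of a fixed spanning tree.
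\end{dfn}

To \emph{kill} a set of elements is to take the quotient by its normal closure. An element \emph{dies} in a quotient if its image is trivial. Killing all the vertex groups in Definition \ref{d:gog} leaves a free group whose rank is the first Betti number $b_1(\Gamma)$.

We quote the basic theorem of Bass--Serre theory \cite[Section I.5]{Serre}: the vertex groups inject into the fundamental group, and this group acts on a tree, without inverting any edge, so that the vertex stabilizers are the conjugates of the vertex groups. From it we deduce the following in the appendix.

\begin{lem}[Folding]
\label{l:fold}
Let $Q$ be the fundamental group of a graph of finite groups, not all trivial. Then some element $x$ of a vertex group satisfies
\[ \rk\bigl(Q/\langle\!\langle x\rangle\!\rangle\bigr)<\rk Q. \]
\end{lem}

\section{Constructing $M_G$}
\label{s:constructing}

This section defines $M_G$ and computes its genus.

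\begin{pro}
\label{p:formula}
For each connected graph $G=(V,E)$ with at least one edge there is a closed, orientable, irreducible graph manifold $M_G$ with
\[ g(M_G)=\rk\pi_1(M_G)=3|E|-|V|+1+\tau(G). \]
\end{pro}

\subsection{Blocks and gluings}
\label{s:blocks}

The fibers of the Hopf fibration of $S^3\subset\mathbb C^2$ are the oriented circles $\theta\mapsto(e^{i\theta}a,e^{i\theta}b)$. Any two have linking number one. For $d\geq2$, the \emph{block} $B_d$ is the complement of thin, open, fibered neighborhoods of $d$ fibers, each chosen with $0<|a|<1$. It is a circle bundle over the sphere with $d$ holes $P_d$, so $B_d\cong P_d\times S^1$.

On the $i$th boundary torus, the meridian $m_i$ and the fiber $h$ form a basis for homology. The group $H_1(B_d;\mathbb Z)$ is free abelian on the meridians, and the linking numbers give
\begin{equation}
\label{e:fiber}
h=m_1+\dots+m_d.
\end{equation}
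In particular $B_2\cong T^2\times[0,1]$, and $m_1,m_2$ is a basis for its homology.

Let $\Gamma$ be obtained from $G$ by replacing each edge with three parallel edges, so that
\[ b_1(\Gamma)=3|E|-|V|+1. \]
For each vertex $v$ take a copy $M_v$ of $B_d$, where $d\geq3$ is the degree of $v$ in $\Gamma$. Index its boundary tori by the edges $e$ of $\Gamma$ at $v$, and write $h_v$ for its fiber and $m_{v,e}$ for its meridians. For each edge $e$ of $\Gamma$, with ends $v$ and $w$, glue the two tori indexed by $e$ so that
\[ h_v=m_{w,e}\qquad\text{and}\qquad m_{v,e}=h_w. \]
Call the resulting torus $T_e$, and the resulting closed manifold $M_G$.

Each gluing exchanges a meridian with a longitude, and so reverses the boundary orientations induced from $S^3$. Thus $M_G$ is orientable. It is irreducible because the blocks are irreducible and have incompressible boundary.

\subsection{Proof of Proposition \ref{p:formula}}

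By \eqref{e:rank}, it is enough to prove Lemmas \ref{l:lower} and \ref{l:upper} below.

\begin{lem}
\label{l:lower}
$\rk\pi_1(M_G)\geq b_1(\Gamma)+\tau(G)$.
\end{lem}

\begin{proof}
Put $A_v=H_1(M_v;\FF)$. For an edge $e$ of $\Gamma$ with ends $v$ and $w$, put
\[ A_e=H_1(T_e;\FF)=\{0,\ h_v,\ h_w,\ \delta_e\},\qquad \delta_e=h_v+h_w. \]
The map $A_e\to A_v$ sends $h_v$ to $h_v$ and $h_w$ to $m_{v,e}$. It is injective by \eqref{e:fiber}, and we regard $A_e$ as a subspace of both $A_v$ and $A_w$. Modulo $h_v$, the only relation among the meridians of $M_v$ is that their sum is zero. So for any one edge $e'$ at $v$,
\begin{equation}
\label{e:direct}
A_v/\langle h_v\rangle=\bigoplus_{f\neq e'}A_f/\langle h_v\rangle,
\end{equation}
where $f$ runs over the other edges at $v$.

Let $\Pi$ be the fundamental group of the graph of groups $(A_v,A_e)$. By van Kampen's theorem, $\pi_1(M_G)$ is the fundamental group of the graph of groups $(\pi_1(M_v),\pi_1(T_e))$, so it maps onto $\Pi$. It therefore suffices to bound $\rk\Pi$. The two images of an element of $A_e$ are conjugate in $\Pi$, so killing one is the same as killing the other.

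Consider triples $(S,X,R)$, where $S$ is a set of vertices, $X$ is a set of edges of $\Gamma$, and $R$ is a subset of the disjoint union of the $A_v$. Let $Q(S,X,R)$ be obtained from $\Pi$ by killing $h_v$ for $v\in S$, $\delta_e$ for $e\in X$, and the elements of $R$. Call the triple \emph{admissible} if
\[ \rk Q(S,X,R)+|S|+|X|+|R|\leq\rk\Pi. \]
The empty triple is admissible. Fix an admissible triple for which
\[ \bigl(\rk Q(S,X,R),\ |R|,\ |X|\bigr) \]
is lexicographically least, and write $Q=Q(S,X,R)$. Only elements of vertex groups have been killed, so $\rk Q\geq b_1(\Gamma)$. Hence $\rk\Pi\geq b_1(\Gamma)+|S|$, and it remains to show that $S$ is a vertex cover.

An \emph{exchange} is a change of the triple that does not increase $|S|+|X|+|R|$, and after which everything that died before still dies. The new group is a quotient of $Q$, so its rank is no larger and the new triple is admissible. By minimality, \emph{no exchange lowers $(|R|,|X|)$ lexicographically}.

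Call a vertex \emph{live} if it is an end of an edge that misses $S$, and \emph{dead} otherwise. Every live vertex has a live neighbor. If $v$ is dead, then either $v$ or every neighbor of $v$ lies in $S$. By \eqref{e:fiber}, $h_v$ then dies in $Q(S,\emptyset,\emptyset)$.

\begin{clm}
\label{c:X}
Both ends of every edge in $X$ are live, and no two edges in $X$ are parallel.
\end{clm}

\begin{proof}
If $e\in X$ joins a dead vertex $v$ to $w$, remove $e$ from $X$ and put $w$ in $S$. If two edges in $X$ join $v$ to $w$, remove both and put $v$ and $w$ in $S$. In each case $h_v$ and $h_w$ die afterwards, and so does $\delta_e$ for each removed edge $e$. This is an exchange that fixes $R$ and lowers $|X|$, which is impossible.
\end{proof}

Define a subspace $U_e\subset A_e$ for each edge $e$. If $e\in X$, it is spanned by $\delta_e$. Otherwise it is spanned by the fibers of the dead ends of $e$. Let $D_v=\langle h_v\rangle$ if $v$ is dead, and $D_v=0$ if $v$ is live. By Claim \ref{c:X},
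\begin{equation}
\label{e:D}
U_e\cap\langle h_v\rangle=D_v\qquad\text{for every edge $e$ at $v$.}
\end{equation}
Let $K_v\subset A_v$ be the sum of the $U_e$ over the edges at $v$. It dies in $Q(S,X,\emptyset)$. Let $N_v$ be the span of $K_v$ and $R\cap A_v$.

\begin{clm}
\label{c:K}
$K_v\cap A_e=U_e$ for every edge $e$ at $v$.
\end{clm}

\begin{proof}
If $v$ has no live neighbor, then both ends of $e$ are dead. So $U_e=A_e$ and there is nothing to prove.

Otherwise, consider the three edges from $v$ to some live neighbor. At most one lies in $X$, so one of them, $e'$, is neither in $X$ nor equal to $e$. Then $U_{e'}=D_v\subset U_e$. Thus any $a\in K_v$ can be written as $\sum_{f\neq e'}u_f$ with $u_f\in U_f$. If $a\in A_e$, then \eqref{e:direct} forces $u_f\in\langle h_v\rangle$ for each $f\neq e$. By \eqref{e:D} these terms lie in $D_v\subset U_e$, so $a\in U_e$.
\end{proof}

\begin{clm}
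\label{c:N}
$N_v\cap A_e=U_e$ for every edge $e$ at $v$.
\end{clm}

\begin{proof}
Suppose that $a\in N_v\cap A_e$ is not in $U_e$. Write $a=u+r_1+\dots+r_n$, with $u\in K_v$ and distinct $r_i\in R\cap A_v$. Claim \ref{c:K} gives $n\geq1$. The element $a$ is $h_v$, $h_w$ or $\delta_e$, where $w$ is the other end of $e$. Accordingly put $v$ in $S$, $w$ in $S$, or $e$ in $X$, and remove $r_1$ from $R$. Afterwards $a$, $u$ and $r_2,\dots,r_n$ all die, so $r_1$ does too. This is an exchange that lowers $|R|$, which is impossible.
\end{proof}

The subspaces $N_v$ die in $Q$, and they contain all the elements killed in defining $Q$. So $Q$ is obtained from $\Pi$ by killing the $N_v$. By Claim \ref{c:N}, the maps $A_e/U_e\to A_v/N_v$ are injective. Comparing presentations, $Q$ is the fundamental group of the graph of groups $(A_v/N_v,\,A_e/U_e)$.

Suppose that some vertex $v$ is live. Then $h_v\notin N_v$, by \eqref{e:D} and Claim \ref{c:N}, so $A_v/N_v$ is nontrivial. Lemma \ref{l:fold} gives an element of a vertex group such that killing it lowers the rank of $Q$. Adding a lift of this element to $R$ gives an admissible triple whose group has smaller rank, contrary to our choice. Hence no vertex is live, which means that $S$ is a vertex cover.
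\end{proof}

\begin{lem}
\label{l:upper}
If $S$ is a vertex cover of $G$, then $M_G$ has a Heegaard splitting of genus $b_1(\Gamma)+|S|$.
\end{lem}

\begin{proof}
We use two ways of cutting $B_d$ into an upper and a lower half.

\begin{itemize}
\item \emph{The vertical cut.} Arrange the holes of $P_d$ along an equator, which then cuts $P_d$ into two disks. The halves are the preimages of these disks. Each is a solid torus, and meets every boundary torus of $B_d$ in one annulus whose core is the fiber.

\item \emph{The bridge cut.} The height function $\operatorname{Re}z_1$ on $S^3$ has one maximum and one minimum on each of the $d$ removed fibers, at heights $\pm|a|$. So $\{\operatorname{Re}z_1=0\}$ is a bridge sphere. It cuts $B_d$ into two halves, each a ball with $d$ trivial arcs drilled out. Each half meets every boundary torus of $B_d$ in one annulus whose core is the meridian. The frontiers of neighborhoods of disjoint bridge disks are $d$ disks in the half that miss these annuli. They cut the half into a ball and $d$ pieces of the form $\text{annulus}\times[0,1]$, one collar on each annulus.
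\end{itemize}

For every edge $e$ of $\Gamma$ with both ends $v,w$ in $S$, thicken $T_e$ to a new block $T_e\times[0,1]$. Since $h_v,h_w$ is a basis for $H_1(T_e;\mathbb Z)$, we may identify this block with $B_2$ so that its meridian is $h_v$ on the side facing $M_v$ and $h_w$ on the side facing $M_w$. The dual graph of the blocks is now a subdivision $\Gamma'$ of $\Gamma$.

Give the vertical cut to the blocks $M_v$ with $v\in S$, and the bridge cut to all the others. Because $S$ is a vertex cover, every gluing torus has a vertically cut block on one side and a bridge cut block on the other. The fiber of the first is the meridian of the second. So the two upper halves meet this torus in annuli of the same slope, and after an isotopy near the torus these annuli coincide. Let $H^+$ be the union of the upper halves and $H^-$ the union of the lower halves. These are 3-manifolds that cover $M_G$ and meet exactly in their common boundary.

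Cut $H^+$ along the disks found in the bridge halves. There is one disk for each edge of $\Gamma'$, and one resulting piece for each vertex of $\Gamma'$. For $v\in S$ the piece is a solid torus with collars added along annuli in its boundary, which is again a solid torus. Every other piece is a ball. Thus $H^+$ consists of balls and $|S|$ solid tori, joined by one-handles in the pattern of $\Gamma'$. It is a handlebody of genus $b_1(\Gamma')+|S|=b_1(\Gamma)+|S|$, and the same argument applies to $H^-$.
\end{proof}

\section{Triangulating $M_G$}
\label{s:triangulating}

It remains to present $M_G$ as an input to \HG. We count an operation on an index of $O(\log|E|)$ bits as one step.

\begin{pro}
\label{p:triangulation}
A triangulation of $M_G$ with $O(|E|)$ tetrahedra can be computed from $G$ in $O(|E|)$ steps.
\end{pro}

\begin{proof}
We first express the gluings in product coordinates. Removing only the first of the $d$ fibered neighborhoods from $S^3$ leaves a trivial bundle $D^2\times S^1$. Restrict this trivialization to $B_d\cong P_d\times S^1$, and let $c_1,\dots,c_d$ be the oriented boundary curves of $P_d\times\{\text{point}\}$. For a suitable orientation of $P_d$ we have $m_i=c_i$ for $i\geq2$. Since the $c_i$ sum to zero in homology, \eqref{e:fiber} gives $m_1=c_1+h$. So, in the bases $(c_i,h)$, every gluing is given by one of four fixed matrices, according to whether $i=1$ on each side.

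Fix a triangulation of the pair of pants with three edges on each boundary circle. Gluing $d-2$ copies in a row triangulates $P_d$. Take the product with a circle made of three edges, and subdivide barycentrically. This triangulates $B_d$ with $O(d)$ tetrahedra. In the coordinates $(c_i,h)$, every boundary torus carries the same triangulation $\Delta$, the subdivided $3\times3$ grid.

For each of the four matrices, fix once and for all a triangulation of $T^2\times[0,1]$ that restricts to $\Delta$ on one end and to the image of $\Delta$ under the matrix on the other. These exist because a piecewise linear triangulation of the boundary of a compact 3-manifold extends over the manifold. Inserting the appropriate one between the blocks at each edge of $\Gamma$ realizes the gluings of Section \ref{s:blocks}.

The graph $\Gamma$ has $3|E|$ edges and its degrees sum to $6|E|$. So the triangulation is assembled from $O(|E|)$ copies of finitely many fixed pieces, in a pattern read directly from $G$. If a simplicial complex is required, two more barycentric subdivisions provide one at the cost of a constant factor.
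\end{proof}

\section{Open Questions}
\label{s:questions}

The argument above does not address the questions in \cite{BDS} about membership in \NP, fixed small genus, or non-Haken manifolds. It suggests two more. First, our reduction depends on the cycles of $\Gamma$, and these give $M_G$ a large first Betti number.

\begin{quest}
Is \HG\ \NP-hard for graph manifolds that are rational homology spheres?
\end{quest}

Second, the term $b_1(\Gamma)$ in Proposition \ref{p:formula} is larger than $\tau(G)$, so the genus of $M_G$ is easy to estimate within a factor of two.

\begin{quest}
Can the Heegaard genus of an arbitrary triangulated 3-manifold be approximated within a constant factor in polynomial time?
\end{quest}

\section{Appendix: Folding}
\label{s:appendix}

Here we prove Lemma \ref{l:fold}. The argument is a standard use of Stallings folds \cite{Stallings}; compare \cite[Theorem 7]{Weidmann}.

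\begin{proof}[Proof of Lemma \ref{l:fold}]
Let $\mathcal T$ be the Bass--Serre tree of $Q$, and let $\varphi\colon F\to Q$ be a surjection from a free group of rank $\rk Q$. It suffices to find a member $a$ of some basis of $F$ such that $\varphi(a)$ fixes a vertex of $\mathcal T$. For then $\varphi(a)$ is conjugate to an element $x$ of a vertex group, and the rest of the basis generates $Q/\langle\!\langle x\rangle\!\rangle$. Suppose that there is no such $a$.

Consider trees $Y$ on which $F$ acts freely, without inversions and with finite quotient, together with a $\varphi$-equivariant map $p\colon Y\to\mathcal T$ that takes vertices to vertices and edges to edges. Such a pair exists. Choose a vertex $o$ of $\mathcal T$, send each vertex $b$ of the Cayley tree of $F$ to $\varphi(b)o$, send edges to geodesics, and subdivide. These geodesics have positive length because no basis element fixes $o$. Choose a pair for which $Y/F$ has the fewest edges.

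The map $p$ is not injective on vertices. Indeed, by hypothesis some $\varphi(b)\neq1$ fixes a vertex of $\mathcal T$. It also fixes the nearest vertex $p(z)$ of the $Q$-invariant subtree $p(Y)$. So $p(bz)=p(z)$, while $bz\neq z$.

The geodesic from $z$ to $bz$ maps to a closed path in a tree, and this path must backtrack. Thus there are distinct edges $yy_1$ and $yy_2$ of $Y$ with $p(y_1)=p(y_2)$. They project to distinct edges $\varepsilon_1,\varepsilon_2$ of $Y/F$. Otherwise a nontrivial element of $F$ would carry one to the other, and it would either fix $y$ or invert the edge $p(y)p(y_1)$ of $\mathcal T$.

Suppose that $y_1$ and $y_2$ have distinct images in $Y/F$. Then folding $\varepsilon_1$ onto $\varepsilon_2$ is a homotopy equivalence from $Y/F$ to a graph with fewer edges. The universal cover of that graph is obtained from $Y$ by equivariantly identifying $yy_1$ with $yy_2$, so $p$ factors through it. This contradicts the choice of $Y$.

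Hence $y_2=ay_1$ for some $a\in F$, and $\varphi(a)$ fixes $p(y_1)$. Identify $F$ with $\pi_1(Y/F)$ using the base point $y_1$. Then $a$ is represented by the loop $\varepsilon_1^{-1}\varepsilon_2$, which crosses $\varepsilon_1$ exactly once. So $\varepsilon_1$ does not separate $Y/F$, and some spanning tree omits it. In the basis determined by that tree, $a$ is a word in which the letter $\varepsilon_1$ occurs exactly once. Replacing that letter by $a$ gives a basis of $F$ containing $a$, a contradiction.
\end{proof}

\end{document}
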